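# Homotopy fiber products of model categories via Ken Brown's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergner proved that the homotopy fiber product of model categories along left Quillen functors presents the homotopy pullback of the associated complete Segal spaces. We give a short proof for arbitrary model categories, without assuming functorial factorizations. Its model-categorical content is Ken Brown's lemma and one pushout adjunction. It uses no simplicial localization and no mapping spaces. The same argument reproves that the simplicial spaces involved are complete Segal spaces.

## 1. The theorem

Model categories are as in [DS], so only finite limits and colimits are required and factorizations need not be functorial. We work in a universe in which the given categories are small.

Let $C$ be a category with a subcategory $wC$ of weak equivalences containing all objects. Give the functor category $C^{[n]}$ the objectwise weak equivalences. Rezk's *classification diagram* is the simplicial space
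$$(\mathbf NC)_n=N\,w(C^{[n]}),$$
where $N$ is the nerve. Let $\eta\colon \mathbf NC\to LC$ be a functorial Reedy fibrant replacement, with $\eta$ a levelwise trivial cofibration.

Fix left Quillen functors
$$\mathcal M_1\xrightarrow{F_1}\mathcal M_3\xleftarrow{F_2}\mathcal M_2,$$
and let $C_i\subset\mathcal M_i$ be the full subcategory of cofibrant objects. The $F_i$ restrict to functors $C_i\to C_3$ that preserve weak equivalences. Let $H$ be the category of tuples $(x_1,x_2,x_3;u,v)$, where $x_i\in C_i$ and
$$F_1x_1\xrightarrow{\ u\ }x_3\xleftarrow{\ v\ }F_2x_2$$
are weak equivalences. Morphisms are triples of maps commuting with $u$ and $v$, and weak equivalences are defined componentwise.

Thus $H$ consists of the cofibrant objects of the homotopy fiber product $\mathcal M$ in [B1, §4]. Bergner's functor $L_C$ is defined using cofibrant objects [B1, §2], so in her notation $LC_i=L_C\mathcal M_i$ and $LH=L_C\mathcal M$.

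**The comparison map.** Let $V$ denote the poset $1\to3\leftarrow2$, and also its nerve. For maps of simplicial sets $X\to Z\leftarrow Y$, put
$$X\times^V_ZY=(X\times Y)\times_{Z\times Z}Z^V,$$
where $Z^V\to Z\times Z$ evaluates at the endpoints $1$ and $2$. For simplicial spaces, apply this formula levelwise. On fibrant objects it is the usual path-object formula for the homotopy pullback. Set
$$P=LC_1\times^V_{LC_3}LC_2 .$$

A functor $[n]\to H$ is a triple of functors $x_i\colon[n]\to C_i$ together with natural weak equivalences $F_1x_1\to x_3\leftarrow F_2x_2$. Since the nerve preserves limits and functor categories,
$$\mathbf NH=\mathbf NC_1\times^V_{\mathbf NC_3}\mathbf NC_2. \tag{1}$$
Hence the maps $\eta$ induce $\theta\colon\mathbf NH\to P$. As $P$ is Reedy fibrant, $\theta$ extends, uniquely up to homotopy, to $\bar\theta\colon LH\to P$. This is the natural map determined by the two projections and the homotopy supplied by $u$ and $v$.

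**Theorem** (Bergner [B1, Theorem 4.1]).

(a) *The map $\bar\theta\colon LH\to P$ is a levelwise weak equivalence.*

(b) *The simplicial spaces $LC_i$, $LH$ and $P$ are complete Segal spaces, and $P$ is the homotopy pullback of $LC_1\to LC_3\leftarrow LC_2$ in the complete Segal space model structure.*

Part (a) is the substance and is proved in §3. Part (b) rests on the known fact that each $LC_i$ is a complete Segal space. That fact is quoted in [B1], and we reprove it in §4.

## 2. Previous proofs and what is new

The homotopy fiber product appears in Toën's work [T]. Bergner's proof uses her description of each level of $LC$ as a disjoint union of classifying spaces of homotopy automorphism monoids [B2], which depends on Dwyer–Kan simplicial localization. She treats more general diagrams in [B3], as does Harpaz [Ha] under combinatoriality hypotheses. Another approach goes through Szumiło's equivalence between cofibration categories and cocomplete quasicategories [S], with the comparison to classification diagrams in [KS].

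The shortest route that I can assemble from the literature uses Barwick and Kan's Theorem $B_n$ for homotopy pullbacks [BK], which extends [Q] and [DKS]. For $n=2$ it reduces (a) to the following assertion about $W=w(C_3^{[m]})$, for each $m$.

> (∗) The category of cospans $x\to z\leftarrow y$ in $W$ is homotopy invariant in $x$ and $y$.

Barwick and Kan verify a three-arrow analogue, assuming functorial factorizations. Assertion (∗) itself can be deduced by identifying categories of two-arrow zigzags with mapping spaces of the hammock localization [DK]. With a cylinder functor this identification is comparatively easy; see Weiss [W]. Without one, Cisinski uses an embedding into simplicial presheaves [C, Proposition 3.23], and Low uses the contractibility of a space of factorizations [L]. For an $\infty$-categorical treatment of such mapping space formulas, see [ACK]. The complete Segal property is proved in various generalities in [R1], [B2], [LM] and [L].

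**What is new here is a direct proof of (∗) that bypasses this theory.** We apply Brown's lemma to the *category-valued* functor of cospans. This reduces (∗) to restriction along a trivial cofibration, which has a left adjoint given by pushout. Only the single map along which we restrict has to be factored, so the problem of choosing factorizations coherently never arises. The same observation gives the Segal condition. The resulting proof needs no localization theory beyond the ordinary homotopy category, no resolutions and no cofinality arguments.

The ingredients are classical. Lemma 1 is the lemma behind Quillen's Theorem B, and using it for homotopy pullbacks follows [BK]. We include its proof, a variant of the one in [GJ, IV.5]. Lemma 2 is Brown's argument [Br]; its use with pushout adjunctions is familiar from the homotopy invariance of undercategories of a model category. I have not found them combined in this way to prove Bergner's theorem.

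## 3. Proof of part (a)

Call a functor a *weak homotopy equivalence* if its nerve is a weak equivalence. We use only the following textbook facts; see [GJ] and [Hi, §13.3].

* A natural transformation induces a homotopy on nerves. In particular, a functor with an adjoint is a weak homotopy equivalence.
* Simplicial sets form a right proper simplicial model category. Hence a homotopy pullback can be computed by replacing either map by a Kan fibration, and it is invariant under weak equivalences of cospans.
* Every map of simplicial sets factors as a countable composite of pushouts of coproducts of horn inclusions, followed by a Kan fibration.

Following Hopkins and Rezk [R2], call a map $E\to S$ of simplicial sets *sharp* if, for every map $K\to S$, the pullback square defining $K\times_SE$ is a homotopy pullback square.

For a functor $\Phi\colon B^{\mathrm{op}}\to\mathbf{Cat}$, write $f^*=\Phi(f)$. The Grothendieck construction $\int\Phi$ has as objects the pairs $(b,e)$ with $e\in\Phi(b)$. A morphism $(b,e)\to(b',e')$ consists of a map $f\colon b\to b'$ and a map $e\to f^*e'$.

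**Lemma 1** (Quillen). *If every $f^*$ is a weak homotopy equivalence, then $N\int\Phi\to NB$ is sharp.*

*Proof.* For $K\to NB$, put $E_K=K\times_{NB}N\int\Phi$. Call an inclusion $K\subset K'$ over $NB$ *good* if $E_K\to E_{K'}$ is a weak equivalence. The functor $K\mapsto E_K$ preserves monomorphisms and colimits. So good inclusions are closed under coproducts, pushouts and countable composition.

*Every vertex inclusion $\{k\}\subset\Delta^m$ over $NB$ is good.* The map $\Delta^m\to NB$ is a chain $b_0\to\dots\to b_m$. Let $f_k\colon b_0\to b_k$ be the composite. Then $E_{\Delta^m}$ is the nerve of the category $D$ of pairs $(k,e)$ with $e\in\Phi(b_k)$. The functor
$$D\to\Phi(b_0),\qquad(k,e)\mapsto f_k^*e,$$
is right adjoint to the inclusion of $\Phi(b_0)$, and its restriction to $\Phi(b_k)$ is $f_k^*$. By two-out-of-three, $\Phi(b_k)\to D$ is a weak homotopy equivalence.

*Every horn inclusion $\Lambda^m_k\subset\Delta^m$ over $NB$ is good.* Induct on $m$. Build $\Lambda^m_k$ from $\{k\}$ by adding the faces $S\cup\{k\}$, for $\emptyset\ne S\subsetneq[m]\setminus\{k\}$, in order of increasing size. Each face has dimension less than $m$ and is attached along its horn at $k$. So $\{k\}\subset\Lambda^m_k$ is good. Since $\{k\}\subset\Delta^m$ is good, two-out-of-three gives the claim.

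Therefore any map $K\to NB$ factors as a good trivial cofibration $K\subset K'$ followed by a Kan fibration. Then $E_{K'}$ computes the homotopy pullback, and $E_K\to E_{K'}$ is a weak equivalence. ∎

In the next two statements, $C$ is the category of cofibrant objects of a model category, $n\ge0$, and $W=w(C^{[n]})$. Cofibrations and weak equivalences of diagrams are meant objectwise.

**Lemma 2** (Brown). *If $\Phi\colon W^{\mathrm{op}}\to\mathbf{Cat}$ sends trivial cofibrations to weak homotopy equivalences, then it sends every morphism of $W$ to a weak homotopy equivalence.*

*Proof.* Let $f\colon x\to y$ be in $W$, and put $a=x\sqcup y$. Factor $(f,1)\colon a\to y$ as a cofibration $a\to c$ followed by a weak equivalence $r\colon c\to y$. To construct this factorization, first factor $a_0\to y_0$ through $c_0$ in this way. Then successively factor
$$c_{k-1}\sqcup_{a_{k-1}}a_k\to y_k\qquad(k=1,\dots,n)$$
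through $c_k$ in the same way.

Since $x$ and $y$ are objectwise cofibrant, so is $c$, and the maps $i\colon x\to c$ and $j\colon y\to c$ are cofibrations. They are trivial because $ri=f$ and $rj=1$. Now $j^*r^*=1$ shows that $r^*$ is a weak homotopy equivalence. Hence so is $f^*=i^*r^*$. ∎

**Proposition 3.** *The endpoint map $(NW)^V\to NW\times NW$ is sharp.*

*Proof.* Let $Z(x,y)$ be the category of cospans $x\to z\leftarrow y$ in $W$. Its morphisms are the maps $z\to z'$ under $x$ and $y$. Any such map in $C^{[n]}$ is a weak equivalence, by two-out-of-three. Precomposition makes $Z$ a functor $(W\times W)^{\mathrm{op}}\to\mathbf{Cat}$, and $\int Z=W^V$ over $W\times W$.

By Lemma 1 and the symmetry between the two variables, it suffices to show that each $Z(-,y)$ sends all morphisms to weak homotopy equivalences. By Lemma 2, we need only consider a trivial cofibration $i\colon x\to x'$. Define
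$$i_!\,(x\to z\leftarrow y)=(x'\to x'\sqcup_xz\leftarrow y).$$
The map $z\to x'\sqcup_xz$ is a trivial cofibration. So the pushout is objectwise cofibrant, and both new legs are weak equivalences by two-out-of-three. Thus $i_!$ is a functor $Z(x,y)\to Z(x',y)$.

For $z'\in Z(x',y)$, a map $x'\sqcup_xz\to z'$ under $x'$ and $y$ is the same as a map $z\to z'$ under $x$ and $y$. Hence $i_!$ is left adjoint to $i^*$, and $i^*$ is a weak homotopy equivalence. ∎

**Proof of (a).** Fix $n$, and put $A_i=(\mathbf NC_i)_n$ and $B_i=(LC_i)_n$. By (1), $\theta_n$ is the map between the pullbacks of the rows of
$$
\begin{array}{ccccc}
A_1\times A_2&\longrightarrow&A_3\times A_3&\longleftarrow&A_3^V\\
\downarrow&&\downarrow&&\downarrow\\
B_1\times B_2&\longrightarrow&B_3\times B_3&\longleftarrow&B_3^V .
\end{array}
$$
The first two vertical maps are weak equivalences. The poset $V$ has a terminal object, so the inclusion of constant maps $K\to K^V$ is a homotopy equivalence for every simplicial set $K$. Hence the third vertical map is also a weak equivalence.

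The upper right arrow is sharp by Proposition 3. The lower right arrow is a Kan fibration because $B_3$ is a Kan complex. So both pullbacks are homotopy pullbacks, and $\theta_n$ is a weak equivalence. Since $\theta=\bar\theta\eta$, so is $\bar\theta_n$. ∎

## 4. Proof of part (b)

Recall that a *Segal space* is a Reedy fibrant simplicial space $X$ whose Segal maps $X_m\to X_1\times_{X_0}\dots\times_{X_0}X_1$ are weak equivalences. Its homotopy equivalences span a union of components $X_{\mathrm{hoequiv}}\subset X_1$, and maps of Segal spaces preserve them. It is *complete* if $s_0\colon X_0\to X_{\mathrm{hoequiv}}$ is a weak equivalence.

We use three further basic facts.

* Complete Segal spaces are the fibrant objects of a simplicial model structure on simplicial spaces, in which cotensors are levelwise and levelwise weak equivalences are weak equivalences [R1, §7].
* If $D$ is an ordinary category with its isomorphisms as weak equivalences, then $\mathbf ND$ is a Segal space whose homotopy equivalences are the isomorphisms of $D$ [R1, §§3–6].
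* A map in a model category is a weak equivalence if and only if it becomes invertible in the homotopy category [DS, Proposition 5.8].

**Proposition 4.** *If $C$ is the category of cofibrant objects of a model category $\mathcal N$, then $X=LC$ is a complete Segal space.*

*Proof.* Put $W_m=w(C^{[m]})$.

*The Segal condition.* Fix $m\ge1$. Let $\Psi(x)$ be the category of chains $x\to y_1\to\dots\to y_m$ in $C$ and natural weak equivalences that are the identity on $x$. Precomposition makes $\Psi$ a functor on $W_0^{\mathrm{op}}$, and $\int\Psi\to W_0$ is the first-vertex functor $W_m\to W_0$.

Let $i\colon x\to x'$ be a trivial cofibration. Each $y_k\to x'\sqcup_xy_k$ is a trivial cofibration. So $x'\sqcup_xy_k$ is cofibrant, and a map out of it is a weak equivalence exactly when its restriction to $y_k$ is one. Pushout along $i$ is therefore left adjoint to $i^*\colon\Psi(x')\to\Psi(x)$.

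By Lemmas 2 and 1, $NW_m\to NW_0$ is sharp. Hence
$$NW_{m+1}=NW_1\times_{NW_0}NW_m$$
is a homotopy pullback. Both face maps $X_1\to X_0$ are Kan fibrations, so $X_{m+1}\to X_1\times_{X_0}X_m$ is a weak equivalence. The Segal condition follows by induction on $m$ and right properness.

*Completeness.* The weak equivalences of $C$ span the full subcategory $W_0^{[1]}\subset W_1$, which is a union of components by two-out-of-three. Let $U\subset X_1$ be the corresponding union of components. The functor $W_0\to W_0^{[1]}$, $x\mapsto1_x$, is left adjoint to the source functor. So $s_0\colon X_0\to U$ is a weak equivalence, and in particular $U\subset X_{\mathrm{hoequiv}}$.

Conversely, each component of $X_{\mathrm{hoequiv}}$ contains $\eta(f)$ for some arrow $f$ of $C$. The map $\mathbf NC\to\mathbf N(\operatorname{Ho}\mathcal N)$ has Reedy fibrant target, so it extends to $X$. The extension preserves homotopy equivalences, so $f$ is invertible in $\operatorname{Ho}\mathcal N$. Thus $f$ is a weak equivalence, and $U=X_{\mathrm{hoequiv}}$. ∎

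**Proof of (b).** By Proposition 4, each $LC_i$ is fibrant in the complete Segal space model structure. This structure is simplicial, so
$$LC_3\to(LC_3)^V\to LC_3\times LC_3$$
is a path object. Hence $P$ is fibrant and is the homotopy pullback. Finally, $LH$ is Reedy fibrant and, by (a), levelwise weakly equivalent to $P$. So it too is a complete Segal space. ∎

## 5. What else the proof gives

In §3, nothing was used about $C_1$, $C_2$, $F_1$ and $F_2$ except that the functors preserve weak equivalences. About $C_3$ we used only the axioms of a *category of cofibrant objects*:

* Weak equivalences and cofibrations form subcategories containing the isomorphisms, and weak equivalences satisfy two-out-of-three.
* There is an initial object, and every map out of it is a cofibration.
* Pushouts of (trivial) cofibrations exist and are (trivial) cofibrations.
* Every map factors as a cofibration followed by a weak equivalence.

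The same proof therefore establishes the following.

**Corollary 5.** *Let $C_3$ be a category of cofibrant objects, and let $C_1\to C_3\leftarrow C_2$ be functors preserving weak equivalences, from arbitrary categories with weak equivalences. Define $H$ as in §1. Then $LH\to LC_1\times^V_{LC_3}LC_2$ is a levelwise weak equivalence.*

For example, let $F\colon\mathcal M_1\to\mathcal M_3$ be left Quillen, and let $C_2$ be a point mapping to any cofibrant object $y$. Then the category of cospans of weak equivalences $Fx\to z\leftarrow y$, with $x$ and $z$ cofibrant, presents the homotopy fiber of $LC_1\to LC_3$ over $y$. As noted in [B1, §3], the formulation with two left Quillen functors allows only the fiber over the initial object.

## References

[ACK] K. Arakawa, D. Carranza, K. Kapulkin, *Derived mapping spaces of ∞-categories*, arXiv:2509.10288.

[BK] C. Barwick, D. M. Kan, *Quillen Theorems $B_n$ for homotopy pullbacks of $(\infty,k)$-categories*, arXiv:1208.1777.

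[B1] J. E. Bergner, *Homotopy fiber products of homotopy theories*, arXiv:0811.3175.

[B2] J. E. Bergner, *Complete Segal spaces arising from simplicial categories*, arXiv:0704.1624.

[B3] J. E. Bergner, *Homotopy limits of model categories and more general homotopy theories*, arXiv:1010.0717.

[Br] K. S. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. Amer. Math. Soc. 186 (1973).

[C] D.-C. Cisinski, *Invariance de la K-théorie par équivalences dérivées*, J. K-Theory 6 (2010).

[DK] W. G. Dwyer, D. M. Kan, *Calculating simplicial localizations*, J. Pure Appl. Algebra 18 (1980).

[DKS] W. G. Dwyer, D. M. Kan, J. H. Smith, *Homotopy commutative diagrams and their realizations*, J. Pure Appl. Algebra 57 (1989).

[DS] W. G. Dwyer, J. Spaliński, *Homotopy theories and model categories*, in Handbook of Algebraic Topology, North-Holland, 1995.

[GJ] P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

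[Ha] Y. Harpaz, *Lax limits of model categories*, arXiv:1902.04867.

[Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[KS] K. Kapulkin, K. Szumiło, *Quasicategories of frames of cofibration categories*, arXiv:1506.08681.

[L] Z. L. Low, *Cocycles in categories of fibrant objects*, arXiv:1502.03925.

[LM] Z. L. Low, A. Mazel-Gee, *From fractions to complete Segal spaces*, arXiv:1409.8192.

[Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973.

[R1] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).

[R2] C. Rezk, *Fibrations and homotopy colimits of simplicial sheaves*, arXiv:math/9811038.

[S] K. Szumiło, *Two models for the homotopy theory of cocomplete homotopy theories*, arXiv:1411.0303.

[T] B. Toën, *Derived Hall algebras*, arXiv:math/0501343.

[W] M. Weiss, *Hammock localization in Waldhausen categories*, J. Pure Appl. Algebra 138 (1999).
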